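\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The periodic reduction of generalized SQG]{Regularity and blowup for the periodic one-dimensional reduction of the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $\omega_t+au\omega_x=u_x\omega$, $u=(-\partial_{xx})^{-s/2}\omega$, on the circle for $1<s<2$ and $a>0$. It lies between the generalized Constantin--Lax--Majda and Proudman--Johnson equations. For $a=1$ it is an exact reduction of the generalized SQG equation, and it is known to have singular solutions on the real line. We prove that every smooth mean-zero periodic solution is global if $a\ge 1/(s-1)$, with no assumption on symmetry, sign or size. For all $a\ge1$, we show that a singularity requires infinite stretching at a zero of $\omega$, and we prove global regularity when only one zero is initially expanding. This includes all data with exactly two zeros. For every $0<a<1$, some data in this class blow up, so the threshold $a=1$ is sharp. The main tool is a family of pointwise differential inequalities which hold along every trajectory of every smooth solution.
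\end{abstract}

\maketitle

\section{Introduction}

One-dimensional equations have long been used to test whether advection can suppress the growth caused by vortex stretching. Several of them belong to the family
\begin{equation}\label{eq:main}
\om_t+au\om_x=u_x\om,\qquad u=\La^{-s}\om,\qquad \La=(-\partial_{xx})^{1/2}.
\end{equation}
For $s=1$, up to the sign of $\om$, this is the generalized Constantin--Lax--Majda (gCLM) equation of Okamoto--Sakajo--Wunsch \cite{OSW}. It contains the models of Constantin--Lax--Majda \cite{CLM} ($a=0$) and De Gregorio \cite{DG} ($a=1$). For $s=2$ it is the generalized Proudman--Johnson equation \cite{OZ}.

The case $s=2$ can be integrated in Lagrangian coordinates. For $a>0$ and smooth periodic data with nondegenerate extrema, the transition from blowup to global existence occurs at $a=1$; see Sarria--Saxton \cite{SS}. No such formula is available in the nonlocal cases. For $s=1$, global existence for general periodic data was proved in \cite{OSW} in the limiting case $a=\infty$, where the stretching term is absent. For the De Gregorio model on the circle, global regularity was obtained near the ground state by Jia--Stewart--\v{S}ver\'ak \cite{JSS}, for data of one sign by Lei--Liu--Ren \cite{LLR}, and for a class of odd data with one sign on a half period by Chen \cite{Chen}. Hou--Qin--Song \cite{HQS1} recently treated odd data with this sign condition for all $a\ge1$. On the real line, the De Gregorio model blows up from smooth data \cite{CHH}.

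The intermediate orders $1<s<2$ arise from the generalized surface quasi-geostrophic (gSQG) equation. Hou--Qin--Sire--Wu \cite{HQSW} derived \eqref{eq:main} with $a=1$ as an exact reduction of gSQG and constructed self-similar blowup on the real line. This raises two questions on the circle. Does the reduced equation still blow up from odd data that are positive on a half period? Is there a finite strength of advection which prevents blowup for \emph{all} smooth data? We show that the first answer is no and the second is yes. We are not aware of an earlier large-data global regularity result for $1<s<2$ and $a>0$.

\subsection{Main results}

Throughout, $1<s<2$, and $\om_0\not\equiv0$ is a real, smooth, mean-zero function on $S^1=\R/2\pi\Z$. The velocity $u$ has mean zero, $u_0=\La^{-s}\om_0$, and $\Phi$ denotes the flow of $au$. We call $e\in S^1$ an \emph{expanding zero} if
\[
\om_0(e)=0,\qquad u_0'(e)>0 .
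\]
The first result says that a singularity must be visible at such a point.

\begin{thm}\label{thm:crit}
Let $a\ge1$. If the smooth solution of \eqref{eq:main} has a finite maximal time of existence $T$, then there is an expanding zero $e$ such that
\[
u_x(\Phi(e,t),t)\ge\frac{1}{(1+a(s-1))(T-t)}\qquad\text{for all }0\le t<T .
\]
\end{thm}

Our main result is the following.

\begin{thm}\label{thm:gwp}
The solution of \eqref{eq:main} is smooth for all $t\ge0$ in each of the following cases.
\begin{itemize}
\item[(a)] $a\ge 1/(s-1)$, and $\om_0$ is arbitrary. In this case $u_x\le C$ and $\|\om(t)\|_{L^\infty}\le\|\om_0\|_{L^\infty}e^{Ct}$, with $C$ independent of $t$.
\item[(b)] $a\ge1$, and all expanding zeros lie in one connected component of $\{\om_0=0\}$.
\end{itemize}
\end{thm}

To interpret (b), let $\theta$ be the mean-zero function with $\theta_x=-\om$. Then
\begin{equation}\label{eq:theta}
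u_x(x)=\La^{2-s}\theta(x)=c_s\int_\R\frac{\theta(x)-\theta(x+y)}{|y|^{3-s}}\,dy,\qquad c_s>0 .
\end{equation}
A global maximum of $\theta_0$ is therefore an expanding zero, and a global minimum is not. Thus (b) holds whenever $\om_0$ has exactly two zeros, whatever their orders. It also allows arbitrarily many sign changes. For instance, take $\om_0$ odd, positive on $(0,\pi-\delta)$ and zero on $[\pi-\delta,\pi]$, and add any sufficiently small smooth mean-zero perturbation supported in $(\pi-\delta,\pi+\delta)$.

The range of $a$ in (b) cannot be enlarged.

\begin{thm}\label{thm:blow}
Let $0<a<1$. If $\om_0$ is odd, $\om_0>0$ on $(0,\pi)$ and $\om_0'(0)>0$, then the solution of \eqref{eq:main} blows up in finite time.
\end{thm}

Consequently, for $a>0$, all data with two zeros give global solutions if and only if $a\ge1$. For unrestricted data our results are not complete: the range $1\le a<1/(s-1)$ remains open when (b) fails. This range shrinks to the point $a=1$ as $s\to2$.

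\subsection{Connection with the gSQG equation}

The gSQG equation reads
\[
\Theta_t+\mathbf v\cdot\nabla\Theta=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{\alpha-1}\Theta,\qquad \nabla^\perp=(-\partial_y,\partial_x).
\]
It is the 2D Euler equation for $\alpha=0$ and the SQG equation for $\alpha=\frac12$. The infinite-energy ansatz $\Theta=-y\,\om(x,t)$, $\mathbf v=(u,-yu_x)$ gives \eqref{eq:main} with $a=1$ and $s=2-2\alpha$; see \cite{CC} for $\alpha=\frac12$ and \cite{HQSW} in general. Theorem \ref{thm:gwp}(b) thus gives large global solutions of this form for every $0<\alpha<\frac12$.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:idea} fixes notation and describes the method. Theorem \ref{thm:crit} is proved in Section \ref{sec:crit}. Section \ref{sec:forms} establishes the sign of two quadratic forms. Theorems \ref{thm:gwp} and \ref{thm:blow} are proved in Sections \ref{sec:gwp} and \ref{sec:blow}, and Section \ref{sec:rem} discusses the remaining range. The Appendix contains the estimates for the Mellin symbols.

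\section{Setting and ideas of the proofs}\label{sec:idea}

\subsection{Normalization and local theory}

Put $\ka=1/a$. From now on we use $at$ as the time variable, so that
\begin{equation}\label{eq:k}
D_t\om=\ka u_x\om,\qquad D_t=\partial_t+u\partial_x,\qquad \Phi_t=u\circ\Phi .
\end{equation}
Since $\partial_t\log\Phi_x=u_x\circ\Phi$, we have
\begin{equation}\label{eq:cauchy}
\om(\Phi(x,t),t)=\om_0(x)\,\Phi_x(x,t)^{\ka}.
\end{equation}
The mean of $\om$ remains zero because $\partial_x\La^s$ is skew-adjoint. As $s>1$, we have $\|u_x\|_{L^\infty}\lesssim\|\om\|_{L^\infty}$ and $\|u_x\|_{H^k}\le\|\om\|_{H^k}$. The usual product estimates give
\[
\frac{d}{dt}\|\om\|_{H^k}^2\lesssim_k\|\om\|_{L^\infty}\|\om\|_{H^k}^2,\qquad k\ge1 .
\]
By the standard energy method \cite[Chapter 3]{MB}, there is a unique local smooth solution, and it can be continued as long as $\om$ is bounded. By \eqref{eq:cauchy}, \emph{an upper bound for $u_x$ suffices for continuation}.

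\subsection{A pointwise inequality}

Let $T_\si$ be the Fourier multiplier with symbol $i\sgn(k)|k|^\si$, and set
\[
F_\si=T_\si\om=\La^{1+\si}\theta .
\]
Note that $F_{1-s}=u_x$. If the velocity were a linear function of $x$, then $F_\si$ would solve $D_tF_\si=(\ka-\si)u_xF_\si$ by homogeneity. In a range of exponents, the nonlinear part of the velocity can only decrease the right side.

\begin{prop}\label{prop:point}
Let $0<\ka\le1$ and $|\si|\le s-1$. Every smooth solution of \eqref{eq:k} satisfies, at every point,
\begin{equation}\label{eq:point}
D_tF_\si\le(\ka-\si)\,u_xF_\si .
\end{equation}
\end{prop}

We use three values of $\si$. The choice $\si=\ka$ gives a maximum principle, and it is admissible exactly when $a\ge1/(s-1)$. The choice $\si=1-s$ shows that a negative power of $\Phi_x$ is convex in time. The choice $\si=s-1$ bounds $F_\si$ by a sublinear power of $\om$ on trajectories that start away from the zeros. The last two facts yield Theorem \ref{thm:crit}.

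For $s=1$, a pointwise inequality of this kind for $u_x$ was used by Bauer--Kolev--Preston \cite{BKP} when $a=-\frac12$. Convexity of an inverse power of the Jacobian appears in the work of Hou--Qin--Song on odd signed solutions of gCLM \cite{HQS2}; see also \cite{HQS1}.

\subsection{A singular moment}

Under hypothesis (b), the maximum of $\theta$ stays on the trajectory of the expanding zero. At that point we can use exponents $\si$ beyond $s-1$.

\begin{prop}\label{prop:mom}
Let $s-1<\si\le\ka\le1$ and $\si<1$. Suppose that $X(t)=\Phi(e,t)$ is a global maximum point of $\theta(\cdot,t)$ for all $t\in[0,T)$. Then
\[
Q_\si(t)=\int_\R\frac{\theta(X(t),t)-\theta(X(t)+y,t)}{|y|^{2+\si}}\,dy
\]
satisfies $Q_\si'\le(\ka-\si)\,u_x(X(t),t)\,Q_\si$ on $[0,T)$.
\end{prop}

Both propositions concern the sign of a dilation-invariant quadratic form, which we diagonalize by the Mellin transform. This transform was applied to nonlocal transport by C\'ordoba--C\'ordoba--Fontelos \cite{CCF}. We use two devices from Chen's work on odd solutions of the De Gregorio model \cite{Chen}: the control of a singular moment through the sign of a Fourier symbol in a logarithmic variable, and, for $a=1$, the passage of the exponent to its critical value. Here the sign of the symbols follows from an elementary estimate of their arguments, and no numerical computation is needed.

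\section{Blowup criterion at the zeros}\label{sec:crit}

In this section $0<\ka\le1$, and we assume Proposition \ref{prop:point}.

\subsection{Convexity of the Jacobian}

Let $r=\ka+s-1$ and $\eta=\Phi_x^{-r}$. Inequality \eqref{eq:point} with $\si=1-s$ reads $D_tu_x\le ru_x^2$. Hence
\begin{equation}\label{eq:convex}
\eta_t=-r\,(u_x\circ\Phi)\,\eta,\qquad \eta_{tt}=r\big((ru_x^2-D_tu_x)\circ\Phi\big)\eta\ge0 .
\end{equation}
In particular,
\begin{equation}\label{eq:back}
u_x(\Phi(x,t),t)>0\quad\Longrightarrow\quad u_0'(x)>0 .
\end{equation}

\begin{lem}\label{lem:B}
Suppose that the solution is smooth on $[0,T)$ with $T<\infty$, and let
\[
B=\{x\in S^1:\ \eta(x,t)\to0\text{ as }t\to T\}.
\]
Then $B$ is compact, and $\Phi_x$ is bounded on $E\times[0,T)$ for every compact set $E$ disjoint from $B$. If $e\in B$, then $u_x(\Phi(e,t),t)\ge 1/(r(T-t))$ for all $t\in[0,T)$.
\end{lem}

\begin{proof}
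By convexity, $\eta_t\ge-C_0$ with $C_0=r\|u_0'\|_{L^\infty}$. So $\eta(x,t)$ has a limit in $[0,\infty]$ as $t\to T$. If $x\notin B$, there are $t_1<T$ and $c>0$ with $\eta(x,t_1)>C_0(T-t_1)+c$. The same inequality holds on a neighborhood of $x$, and there $\eta\ge c$ for $t_1\le t<T$. This proves the first two claims.

For $e\in B$, let $t'\to T$ in $\eta(e,t')\ge\eta(e,t)+(t'-t)\eta_t(e,t)$. We get $-\eta_t/\eta\ge1/(T-t)$, which is the last claim.
\end{proof}

\subsection{A sublinear bound controls the stretching}

\begin{lem}\label{lem:sub}
Let $0<\si\le s-1$ and $0\le\beta<1$. If $\om$ is smooth and mean-zero, and $F_\si\le L(1+|\om|)^\beta$ on $S^1$, then $u_x\le C(L,\beta,\si,s)$.
\end{lem}

\begin{proof}
Write $F=F_\si$ and $\gamma=\si+s-1\in(0,2)$. Then $u_x=\La^{-\gamma}F=G*F$ and $\om=K*F$, where $G$ and $K$ are multiples of $\sum_{k\ge1}k^{-\gamma}\cos ky$ and $\sum_{k\ge1}k^{-\si}\sin ky$. Since $F$ has mean zero, we may add a large constant to $G$. The classical asymptotics of these series then give, for $|y|\le\pi$,
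\[
|K(y)|\lesssim|y|^{\si-1},\qquad
G(y)\asymp\begin{cases}|y|^{\gamma-1},&\gamma<1,\\ \log(2\pi/|y|),&\gamma=1,\\ 1,&\gamma>1.\end{cases}
\]
We claim that $G*|K|\lesssim G$. Split $\int G(y-z)|K(z)|\,dz$ into two regions. Where $|y-z|\ge|y|/2$, use $G(y-z)\lesssim G(y)$ and $K\in L^1$. Elsewhere, use $|K(z)|\lesssim|y|^{-1}$ and $\int_{-|y|}^{|y|}G\lesssim|y|G(y)$. This proves the claim.

Fix $x$ with $u_x(x)\ge0$ and set $N=(G*F_+)(x)$. Then $(G*F_-)(x)\le N$, and hence
\[
(G*|\om|)(x)\lesssim(G*|F|)(x)\le2N .
\]
By the hypothesis and Jensen's inequality,
\[
N\le L\,\big(G*(1+|\om|)^\beta\big)(x)\lesssim L(1+N)^\beta .
\]
Since $\beta<1$, this bounds $N$. Finally, $u_x(x)\le N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}

Let $T<\infty$ be the maximal time of existence. By Lemma \ref{lem:B}, it suffices to show that $B$ contains a zero of $\om_0$. The bound in that lemma then shows that this zero is expanding, and it becomes the bound of the theorem in the original time variable.

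Suppose that $B$ contains no zero. Then $|\om_0|$ is bounded below on an open neighborhood of $B$, and $\Phi_x$ is bounded outside this neighborhood. By \eqref{eq:cauchy},
\[
\Phi_x^\ka\le C(1+|\om\circ\Phi|)\qquad\text{on }S^1\times[0,T).
\]
Take $\si=\min(\ka,s-1)$. By \eqref{eq:point}, the function $(F_\si\circ\Phi)\,\Phi_x^{\si-\ka}$ is nonincreasing in time. Therefore
\[
F_\si\le C(1+|\om|)^\beta,\qquad \beta=\frac{\ka-\si}{\ka}\in[0,1).
\]
Lemma \ref{lem:sub} bounds $u_x$ from above on $[0,T)$. This contradicts the maximality of $T$. \qed

\section{The sign of two quadratic forms}\label{sec:forms}

\subsection{Mellin symbols}

For a function $f$ on $(0,\infty)$, let $\wt f(z)=\int_0^\infty f(y)y^{-z-1}\,dy$. Then $\wt{yf'}(z)=z\wt f(z)$, and for real $f,g$ Plancherel's theorem in the variable $\log y$ gives
\begin{equation}\label{eq:pl}
\int_0^\infty fg\,y^{-q-p}\,\frac{dy}{y}=\frac1{2\pi}\int_\R\wt f(q+i\xi)\,\overline{\wt g(p+i\xi)}\,d\xi .
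\end{equation}
In all our uses of \eqref{eq:pl}, $y^{-q}f$ and $y^{-p}g$ decay like a power at both $0$ and $\infty$. Given $\si$ and $\ka$, we set
\begin{equation}\label{eq:pq}
q=\frac{1+s+\si}{2},\qquad p=q-s,\qquad z=q+i\xi,\qquad \rho=s-(1-\ka)q .
\end{equation}
Thus $p+q=1+\si$. Define
\[
g_0(z)=\Gamma(1+z)\sin\frac{\pi z}{2},\qquad g_1(z)=\Gamma(1+z)\cos\frac{\pi z}2,
\]
and
\begin{equation}\label{eq:symb}
\lambda_j(z)=\frac{g_j(z)}{g_j(z-s)}\quad(j=0,1),\qquad
m(z)=\frac{\Gamma(1+z-s)}{\Gamma(1+z)}\,\frac{\sin\pi(z-s/2)}{\sin\pi z}.
\end{equation}
The following lemma is proved in the Appendix.

\begin{lem}\label{lem:phase}
Let $z=q+i\xi$ with $\xi>0$.
\begin{itemize}
\item[(i)] If $1<q<s$, then $\overline{\lambda_0(z)}$ and $\overline{\lambda_1(z)}$ have arguments in $[\arctan(1/\xi),\pi]$.
\item[(ii)] If $s<q<1+s/2$, then $m(z)$ has an argument in $[\arctan(s/(2\xi)),\pi]$.
\end{itemize}
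\end{lem}

If $\psi\in[\arctan(\ell/\xi),\pi]$ with $\ell,\xi>0$, then $\sin\psi\ge0$ and $\ell\cos\psi\le\xi\sin\psi$. Hence
\begin{equation}\label{eq:sign}
\re\big[(\rho+i(1+\ka)\xi)e^{i\psi}\big]\le0\qquad\text{whenever }0\le\rho\le(1+\ka)\ell .
\end{equation}
The real parts that appear below are even in $\xi$, so it is enough to consider $\xi>0$.

\subsection{Proof of Proposition \ref{prop:point}}

By translation invariance we work at $x=0$, and by continuity in $\si$ we may assume $|\si|<s-1$. We must show that
\[
\mathcal Q(u):=\Big[T_\si(\ka u_x\om-u\om_x)+u\,\partial_xT_\si\om-(\ka-\si)u_xT_\si\om\Big](0)\le0,\qquad \om=\La^su .
\]

\emph{Step 1. Reduction to the line.}
In Fourier variables, $\mathcal Q$ is a quadratic form in $\hat u$ with a symmetric kernel of polynomial growth. The kernel is the same on $S^1$ and on $\R$. The first term of $\mathcal Q$ contributes
\[
\tfrac12\sgn(k+l)|k+l|^\si\big[(l-\ka k)|l|^s+(k-\ka l)|k|^s\big].
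\]
The bracket is locally Lipschitz and vanishes when $k+l=0$. Since $\si>-1$, this contribution is continuous on $\R^2$, with the value $0$ on that line. The kernels of the other two terms are also continuous.

Let $\chi$ be a real Schwartz function with $\chi(0)=1$ and $\hat\chi\in C_c^\infty(-1,1)$. If $u$ is a mean-zero trigonometric polynomial, then $\mathcal Q(u\chi(\delta\,\cdot))\to\mathcal Q(u)$ as $\delta\to0$. Trigonometric polynomials are dense in $C^\infty(S^1)$. It therefore suffices to treat real functions $u$ on $\R$ with $\hat u\in C_c^\infty(\R\setminus\{0\})$. For these, $u$ and $\om$ are Schwartz functions.

\emph{Step 2. Removal of the linear part.}
For a Schwartz function $f$ with odd part $f_1$, and $|\si|<1$,
\[
T_\si f(0)=2C_\si\int_0^\infty f_1(y)\,y^{-1-\si}\,dy,\qquad C_\si=\frac{\Gamma(1+\si)\cos(\pi\si/2)}{\pi}>0 .
\]
In particular, $T_\si(y\om')(0)=\si T_\si\om(0)$. Put $w(y)=u(y)-u(0)-u'(0)y$. The constant and linear parts of $u$ then cancel in $\mathcal Q$, and
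\[
\mathcal Q(u)=T_\si(\ka w'\om-w\om')(0)=2C_\si\sum_{j=0,1}\int_0^\infty(\ka w_j'\om_j-w_j\om_j')\,y^{-1-\si}\,dy .
\]
Here the indices $0$ and $1$ denote even and odd parts.

\emph{Step 3. Diagonalization.}
We have $1<q<s$ and $-1<p<0$. Also $w=O(y^2)$ near $0$ and $w=O(y)$ at infinity. Write $u=\int_0^\infty(b_0(k)\cos ky+b_1(k)\sin ky)\,dk$. The classical Mellin transforms of sine and cosine, with the appropriate Taylor polynomials subtracted, give
\[
\wt w_j(z)=\frac{(-1)^{j+1}\pi}{2g_j(z)}\int_0^\infty b_j(k)k^z\,dk,\qquad
\wt\om_j(z-s)=\frac{(-1)^{j+1}\pi}{2g_j(z-s)}\int_0^\infty b_j(k)k^z\,dk .
\]
Thus $\wt\om_j(z-s)=\lambda_j(z)\wt w_j(z)$. Since $\ka z-\overline{(z-s)}=\rho+i(1+\ka)\xi$, formula \eqref{eq:pl} yields
\[
\mathcal Q(u)=\frac{C_\si}{\pi}\sum_{j=0,1}\int_\R\re\Big[(\rho+i(1+\ka)\xi)\,\overline{\lambda_j(z)}\Big]\,|\wt w_j(z)|^2\,d\xi .
\]
From $1<q<s$ and $0<\ka\le1$ we get $0<\rho\le s-1+\ka<1+\ka$. By Lemma \ref{lem:phase}(i) and \eqref{eq:sign} with $\ell=1$, the integrands are nonpositive. \qed

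\subsection{Proof of Proposition \ref{prop:mom}}

We use the coordinate $y=x-X(t)$ and regard all functions as periodic functions on $\R$. Then $\om(0)=0$, and
\[
\Delta(y):=\theta(0)-\theta(y)=\int_0^y\om\ \ge0\qquad\text{for all }y\in\R .
\]
Let $A=u_x(0)$ and $w=u-u(0)-Ay$. Consider
\[
Q^+=\int_0^\infty\om\,y^{-1-\si}\,dy=(1+\si)\int_0^\infty\Delta\,y^{-2-\si}\,dy .
\]
The equation is invariant under $\om(y)\mapsto-\om(-y)$, which exchanges the two halves of $Q_\si$. So it suffices to prove $(Q^+)'\le(\ka-\si)AQ^+$.

In the moving coordinate, $\om_t=\ka u_y\om-(u-u(0))\om_y$. Integrating by parts, we obtain
\begin{equation}\label{eq:Qp}
(Q^+)'=(\ka-\si)AQ^++I(w),\qquad
I(w)=\int_0^\infty\om\,\big[(1+\ka)yw'-(1+\si)w\big]\,y^{-2-\si}\,dy .
\end{equation}
The function $K_s|y|^{s-1}$, with $K_s=(2\Gamma(s)\cos(\pi s/2))^{-1}<0$, is a fundamental solution of $\La^s$ on $\R$. Hence
\[
w(y)=K_s\int_\R\om(v)\Big[|y-v|^{s-1}-|v|^{s-1}+(s-1)\,y\sgn(v)|v|^{s-2}\Big]dv .
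\]
The bracket is $O(|v|^{s-3})$ at infinity, so the integral converges absolutely. For $y>0$, write $w=w^++w^-$, where $w^\pm$ is the contribution of $\pm v>0$. We show that $I(w^-)\le0$ and $I(w^+)\le0$.

\emph{Step 1. The interaction across the zero.}
We have $w^-(0)=(w^-)'(0)=0$. Differentiating twice and integrating by parts in $v$, we find $(w^-)''=-g$, where
\[
g(y)=|K_s|(s-1)(2-s)(3-s)\int_0^\infty\frac{\Delta(-v)}{(y+v)^{4-s}}\,dv .
\]
Since $0\le\Delta(v)\lesssim\min(v^2,1)$, the function $g$ is nonnegative, nonincreasing, bounded and integrable on $(0,\infty)$. Taylor's formula gives
\[
I(w^-)=-\int_0^\infty\om\,h\,dy,\qquad h(y)=y^{-\si}\int_0^1\big[\ka-\si+(1+\si)\mu\big]\,g(\mu y)\,d\mu .
\]
As $\si\le\ka$, the function $h$ is nonnegative and nonincreasing. It tends to $0$ at infinity and is $O(y^{-\si})$ near $0$. Therefore
\[
I(w^-)=\int_0^\infty\Delta\,h'\,dy\le0 .
\]

\emph{Step 2. The self-interaction.}
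By Step 1, $w^+=w-w^-$ and $y(w^+)'$ are $O(\min(y^2,y))$. Also $\om=O(\min(y,1))$. Now $s<q<1+s/2$ and $0<p<1-s/2$, so \eqref{eq:pl} applies. We can write
\[
w^+(y)=y^s\int_0^\infty\om(\mu y)\,k(\mu)\,d\mu,\qquad k(\mu)=K_s\big[|1-\mu|^{s-1}-\mu^{s-1}+(s-1)\mu^{s-2}\big].
\]
The integral $\int_0^\infty\mu^{z-s}k(\mu)\,d\mu$ converges absolutely for $1<\re z<2$. To evaluate it, split at $\mu=1$ and continue the two pieces analytically in $z$. The contributions of the pure powers cancel, and two Beta integrals remain:
\begin{align*}
\int_0^\infty\mu^{z-s}k(\mu)\,d\mu
&=K_s\Gamma(s)\Big[\frac{\Gamma(1+z-s)}{\Gamma(1+z)}+\frac{\Gamma(-z)}{\Gamma(s-z)}\Big]\\
&=K_s\Gamma(s)\frac{\Gamma(1+z-s)}{\Gamma(1+z)}\Big[1+\frac{\sin\pi(z-s)}{\sin\pi z}\Big]=m(z).
\end{align*}
Thus $\wt{w^+}(z)=m(z)\wt\om(z-s)$. Since $(1+\ka)z-(1+\si)=\rho+i(1+\ka)\xi$, we get
\[
I(w^+)=\frac1{2\pi}\int_\R\re\big[(\rho+i(1+\ka)\xi)\,m(z)\big]\,|\wt\om(z-s)|^2\,d\xi .
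\]
The inequalities $\ka\ge\si$ and $q\ge s/2$ give
\[
0<\tfrac12(s-1+s\si+\si^2)\le\rho\le(1+\ka)\frac s2 .
\]
By Lemma \ref{lem:phase}(ii) and \eqref{eq:sign} with $\ell=s/2$, we have $I(w^+)\le0$. The proposition follows from \eqref{eq:Qp}. \qed

\section{Global regularity}\label{sec:gwp}

\subsection{Strong advection}

Let $a\ge1/(s-1)$, that is, $\ka\le s-1$. Proposition \ref{prop:point} with $\si=\ka$ gives $D_tF_\ka\le0$. Hence
\[
\max_xF_\ka(x,t)\le\max_xF_\ka(x,0).
\]
Lemma \ref{lem:sub} with $\beta=0$ gives $u_x\le C$, uniformly in time. The bound for $\om$ follows from \eqref{eq:cauchy}, and the solution is global. This proves Theorem \ref{thm:gwp}(a).

\subsection{One expanding zero}

We now prove Theorem \ref{thm:gwp}(b). By part (a), we may assume $s-1<\ka\le1$. Suppose that the maximal time $T$ is finite, and let $e$ be the expanding zero given by Theorem \ref{thm:crit}. Set
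\[
A(t)=u_x(\Phi(e,t),t)>0,\qquad \tau(t)=\int_0^tA(t')\,dt' .
\]
Then $\tau(t)\to\infty$ as $t\to T$.

\emph{Step 1. The maximum of $\theta$ is attained at $\Phi(e,t)$.}
Let $Z$ be the component of $\{\om_0=0\}$ which contains the expanding zeros. Fix $t<T$, and let $\Phi(x,t)$ be a global maximum point of the nonconstant function $\theta(\cdot,t)$. At this point $\om=0$, and $u_x>0$ by \eqref{eq:theta}. By \eqref{eq:cauchy} and \eqref{eq:back}, $x$ is an expanding zero, so $x\in Z$. Since $\om(\cdot,t)$ vanishes on the connected set $\Phi(Z,t)$, the function $\theta(\cdot,t)$ is constant there. Thus $\Phi(e,t)$ is also a global maximum point.

\emph{Step 2. The moment controls the stretching.}
By Step 1 and Proposition \ref{prop:mom},
\[
Q_\si(t)\le Q_\si(0)\,e^{(\ka-\si)\tau(t)}\qquad\text{for }s-1<\si\le\ka,\ \si<1 .
\]
Let $\Delta$ be as in Section \ref{sec:forms}. Initially $\Delta(y)\lesssim\|\om_0\|_{C^1}\min(y^2,1)$, so $Q_\si(0)\le C/(1-\si)$. Moreover, $\Delta$ is nonnegative and periodic, so \eqref{eq:theta} gives
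\[
A=c_s\int_\R\Delta\,|y|^{s-3}\,dy\lesssim\int_{-\pi}^{\pi}\Delta\,|y|^{s-3}\,dy\lesssim Q_\si .
\]
The constants do not depend on $\si$. We conclude that
\begin{equation}\label{eq:A}
A(t)\le\frac{C}{1-\si}\,e^{(\ka-\si)\tau(t)}
\end{equation}
for every admissible $\si$ and every $t<T$.

\emph{Step 3. Choice of the exponent.}
If $\ka<1$, we take $\si=\ka$ in \eqref{eq:A} and find that $A$ is bounded. If $\ka=1$, we choose, for each fixed $t$,
\[
\si=1-\frac{2-s}{2+\tau(t)}\in(s-1,1).
\]
Then \eqref{eq:A} gives $\tau'=A\le C(2+\tau)$. In both cases $\tau$ is bounded on $[0,T)$, which is a contradiction. \qed

\section{Finite time blowup for weak advection}\label{sec:blow}

We prove Theorem \ref{thm:blow}. The solution remains odd, and by \eqref{eq:cauchy} it remains positive on $(0,\pi)$. On this interval,
\[
u=\frac1{\Gamma(s/2)}\int_0^\infty\mu^{s/2-1}e^{\mu\partial_{xx}}\om\,d\mu ,
\]
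where $e^{\mu\partial_{xx}}$ is the Dirichlet heat semigroup. Its kernel is positive. For large $\mu$ it is at least $\pi^{-1}e^{-\mu}\sin x\sin y$, by the sine series and $|\sin kx|\le k\sin x$. Thus there is $c_0>0$ such that
\[
u(x,t)\ge c_0M(t)\sin x\quad\text{on }(0,\pi),\qquad M(t)=\int_0^\pi\om(y,t)\sin y\,dy .
\]
Let $\tau(t)=c_0\int_0^tM$. Along trajectories in $(0,\pi)$,
\[
\partial_t\log\tan(\Phi/2)=\frac{u\circ\Phi}{\sin\Phi}\ge\tau' .
\]
Define $\delta(t)$ by $\Phi(\delta(t),t)=\pi/2$. It follows that $\tan(\delta/2)\le e^{-\tau}$, and so $\delta\le\min(\pi/2,2e^{-\tau})$.

Since $a\ka=1$, formula \eqref{eq:cauchy} shows that the measure $\om^{-a}dx$ is transported by the flow. We have $\om_0(x)\gtrsim x$ on $(0,\pi/2]$ and $a<1$. Therefore
\[
\int_0^{\pi/2}\om(x,t)^{-a}\,dx=\int_0^{\delta(t)}\om_0(x)^{-a}\,dx\lesssim e^{-(1-a)\tau(t)} .
\]
By Jensen's inequality on $[\pi/4,\pi/2]$,
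\[
\tau'\gtrsim\int_{\pi/4}^{\pi/2}\om\,dx\gtrsim\Big(\int_{\pi/4}^{\pi/2}\om^{-a}\,dx\Big)^{-1/a}\gtrsim e^{(\ka-1)\tau}.
\]
As $\ka>1$, this inequality cannot hold for all time with $\tau$ finite. \qed

\section{Concluding remarks}\label{sec:rem}

The restriction $a\ge1/(s-1)$ in Theorem \ref{thm:gwp}(a) is the limit of the sign argument in Proposition \ref{prop:point}. For $\si>s-1$ we have $q>s$, and the even symbol $\lambda_0(q)$ is positive on $(s,2)$. The quadratic form is then indefinite. Proposition \ref{prop:mom} avoids this obstruction by using $\Delta\ge0$, which requires the base point to be a global maximum of $\theta$. With several expanding zeros, the maximum may pass from one of them to another, and we do not control the moment at a zero before this happens. We expect that all smooth solutions are global for $a\ge1$, but we have not proved it. By Theorem \ref{thm:crit}, it would be enough to exclude infinite stretching at the expanding zeros.

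\appendix

\section{Proof of Lemma \ref{lem:phase}}

Fix $\xi>0$, and let $p=q-s$ and $P(t)=\xi/(t^2+\xi^2)$. The function $P$ is even and decreasing in $|t|$. It satisfies $\int_\R P=\pi$ and $\int_0^\ell P=\arctan(\ell/\xi)$. The partial fraction expansions of $\Gamma'/\Gamma$ and of the cotangent give
\begin{equation}\label{eq:pf}
\im\frac{\Gamma'}{\Gamma}(1+x+i\xi)=\sum_{n\ge1}P(x+n),\qquad
\im\big[\pi\cot\pi(x+i\xi)\big]=-\sum_{n\in\Z}P(x-n).
\end{equation}
We compute arguments by integrating logarithmic derivatives along the line $\im z=\xi$.

\subsection{Proof of (i)}

Let $N_j=\{j,j+2,j+4,\dots\}$. By \eqref{eq:pf}, applied also after rescaling and shifting the cotangent,
\[
-\im\frac{g_j'}{g_j}(x+i\xi)=\sum_{n\in N_j}\big[P(x-n)-P(x+1+n)\big].
\]
Integrate over $x\in[p,q]$. We find that an argument of $\overline{\lambda_j(z)}$ is
\[
\psi=\int_{\mathcal C}\big[P(t)-P(t+d)\big]\,dt,\qquad
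\mathcal C=\bigcup_{n\in N_j}[n-q,n-p],\qquad d=1+p+q .
\]
The set $\mathcal C$ consists of intervals of length $s$, separated by gaps of length $2-s$. Its first interval is $[-b,s-b]$, where $b=q-j\in(0,s)$. Since $1<q<s<2$, we have
\[
d>3-s,\qquad d-b=1+p+j>0,\qquad (d-b)+(s-b)=1+2j\ge1 .
\]
Clearly $\psi\le\int_{\mathcal C}P\le\pi$.

For the lower bound, note that $\mathcal C+d\subset(0,\infty)$. Writing $P(t)=\int_{|t|}^\infty(-P')$, we get
\[
\psi=\int_0^\infty(-P'(t))\,Y(t)\,dt,\qquad Y(t)=\big|\mathcal C\cap[-t,t]\big|-\big|\mathcal C\cap(-\infty,t-d]\big| .
\]
We claim that $Y(t)\ge\min(t,1)$. This gives $\psi\ge\int_0^1P=\arctan(1/\xi)$, as required.

\emph{Case $t\ge b$.} Here $Y(t)=|\mathcal C\cap(t-d,t]|\ge|\mathcal C\cap J|$, where $J=[t-(3-s),t]$. Suppose first that $J\subset[-b,\infty)$. Since $|J|<2$, the gaps cover at most $2-s$ of $J$, and so $Y(t)\ge1$. Otherwise $J\supset[-b,t]$, and $Y(t)\ge\min(t+b,s)\ge\min(t,1)$.

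\emph{Case $t<b$.} Using the first interval of $\mathcal C$ and the inclusion $\mathcal C\subset[-b,\infty)$, we get
\[
Y(t)\ge t+\min(t,s-b)-(t-d+b)_+ .
\]
If $t\le d-b$, the right side is at least $t$. If $t>d-b$, it equals $(d-b)+\min(t,s-b)$, which is at least $\min(t,1)$. This proves the claim.

\subsection{Proof of (ii)}

Let $J=[q-s/2,q]$. Since $s<q<1+s/2$, this interval contains $1$ and lies in $(s/2,2)$. By \eqref{eq:symb} and \eqref{eq:pf}, an argument of $m(z)$ is
\begin{align*}
\psi&=\int_J\sum_{n\in\Z}P(x-n)\,dx-\int_p^q\sum_{n\ge1}P(x+n)\,dx\\
&=\int_J\Big[\sum_{n\ge0}P(x-n)-\sum_{n\ge1}P(x-s/2+n)\Big]dx .
\end{align*}
The integer translates of $J$ are disjoint, so the first line gives $\psi\le\pi$. For $x\in J$ we have
\[
P(x)\ge P(x-s/2+1),\qquad P(x-n)\ge P(x-s/2+n)\quad(n\ge2).
\]
After these terms are paired, only $P(x-1)$ remains in the second line. Since $J$ has length $s/2$ and contains $1$,
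\[
\psi\ge\int_JP(x-1)\,dx\ge\int_0^{s/2}P=\arctan\frac{s}{2\xi}.
\]
This completes the proof. \qed

\end{document}
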